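# A minimum speed of expansion keeps the cosmological constant tiny in arbitrarily inhomogeneous universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nassif argued that an unattainable minimum speed, tied to a preferred frame, gives a vacuum equation of state and a cosmological constant $\Lambda=6c^2/R_u^2$ in a uniform universe of radius $R_u=ct$. We replace this estimate by a nonlinear bound that needs no symmetry and holds for every value of the quantum vacuum energy. We construct a local, generally covariant action in which the expansion rate has an unattainable minimum $V\ge0$. Assume that space is closed and admits no metric of positive scalar curvature, and that the matter above the vacuum obeys the usual energy conditions. Then every smooth solution satisfies $-C/t^2\le\Lambda-3V^2\le16/(3t^2)$, however large its inhomogeneities, with an explicit $C$. For $V>0$ the equation of state approaches that of the vacuum. For $V=0$ the action needs no small scale, the power $t^{-2}$ is optimal, and the radiation and matter eras are attractors. The value of $V$ is not predicted.

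## I. Introduction

Nassif [1] proposed that the tiny cosmological constant reflects the impossibility of rest. He introduced a minimum speed associated with a background frame, found the vacuum equation of state at that speed, and obtained $\Lambda=6c^2/R_u^2$ by setting the Newtonian potential of a uniform sphere equal to $-c^2$. The proposal was developed further in [2].

This argument leaves three difficulties. It has no field equations that remove the large vacuum energy of quantum fields [3]. It assumes a uniform universe. Finally, with $R_u=ct$ it gives $\Lambda t^2=6$, whereas observation gives about $1.9$ [4].

Here we keep the preferred frame and the unattainable minimum, but we impose the minimum on the expansion of space. Neighbouring observers of the preferred frame, a distance $\ell$ apart, will always separate faster than $V\ell$ on average over directions. Particle kinematics stays Lorentz invariant. We shall prove that the total dark energy obeys

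$$
-\frac{C}{t^2}\le\Lambda(t)-3V^2\le\frac{16}{3t^2}. \tag{1}
$$

The vacuum energy may have any size and either sign, and the density contrast, shear and spatial curvature may be arbitrarily large. Equation (21) gives the precise statement.

A law $\Lambda\sim R_u^{-2}$ is also postulated in holographic and agegraphic dark energy [5]. Dynamical cancellation of the vacuum energy goes back to Dolgov [6]. It has been pursued through curvature couplings [7], relaxation models [8], and self-tuning and well-tempered scalar fields [9]. A recurring difficulty is that matter gets screened together with the vacuum [10]. To our knowledge, these mechanisms have been established only for homogeneous backgrounds, their small perturbations, or special symmetric solutions. Sequestering and its recent relatives [11] allow general metrics, but they use global constraints over spacetime rather than relaxation from initial data.

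There are also results without symmetry in general relativity. Barrow and Tipler, and Kleban and Senatore, used topology to exclude recollapse [12]. Fischer, Moncrief and others found monotone quantities in constant mean curvature (CMC) slicing [13]. In these works $\Lambda$ is a given constant. We use their geometric observations to control $\Lambda$ itself.

Several ingredients of our action are borrowed. The field conjugate to four-volume is that of Henneaux and Teitelboim [14]. Couplings that depend on four-volume, and a dark energy length built from it, appear in [15]. The multipliers that make a scalar constant in space follow De Felice, Doll and Mukohyama [16]. A square-root limit on the expansion was used by Chamseddine and Mukhanov [17]. What is new is a combination of these for which a single differential inequality, Eq. (18), controls the inhomogeneous solutions and yields Eq. (1).

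## II. An action with a preferred frame and a minimum speed of expansion

We set $8\pi G=c=1$ and use the signature $(-+++)$. The theory rests on three postulates.

1) The preferred frame is the unit normal $n^\mu$ to the level sets of a scalar $\tau$ with timelike gradient. These leaves are copies of a closed connected three-manifold $\Sigma$. Their metric, connection, Laplacian and scalar curvature are $\gamma_{ij}$, $D_i$, $\Delta$ and $R$. Their expansion is $K=\nabla_\mu n^\mu$ and their shear is $\sigma_{ij}$, with $\sigma^2=\sigma_{ij}\sigma^{ij}$.

2) Matter couples minimally to the metric. Its stress tensor is $-\rho_{\rm vac}g_{\mu\nu}+T_{\mu\nu}$, where $\rho_{\rm vac}$ is an arbitrary constant. In the preferred frame $T_{\mu\nu}$ has density $\rho$, momentum $j_i$, stress $S_{ij}$ and mean pressure $P=S^i{}_i/3$.

3) There are two scalar fields $H$ and $v$ with the dimension of a rate. They take values in the window

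$$
v>V,\qquad \frac59<y<\frac45,\qquad\text{where}\quad u=v\sqrt{1-\frac{V^2}{v^2}},\quad H=\frac{V^2+yu^2}{v}. \tag{2}
$$

The square root is the deformation factor of [1]. If $V=0$, then $u=v$ and $y=H/v$. The endpoints are a convenient choice, and the window contains the values $3/5$, $2/3$ and $3/4$ that will describe radiation, dust and curvature.

Since $0<2y-1\le y^2$, Eq. (2) gives

$$
0<H^2-V^2=u^2\,\frac{(2y-1)V^2+y^2u^2}{v^2}\le y^2u^2 . \tag{3}
$$

Choose a constant $\mu>0$ and a smooth dimensionless function $\kappa(v)$ with $|\kappa|\le\bar\kappa$. Define

$$
F(H,v)=u^2f(y)-W(v),\qquad f(y)=-\mu\sqrt{\left(y-\tfrac59\right)\left(\tfrac45-y\right)},\qquad W_v=2v\kappa(v). \tag{4}
$$

The subscripts $y,v,H$ denote derivatives. We have $-11\mu/90\le f<0$ and $f_{yy}\ge90\mu/11$. The momentum $p=f_y$ runs from $-\infty$ to $+\infty$ across the window. The inertia $f_{yy}$ diverges at both ends, like the dressed mass of [1].

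With two more scalars $\Pi$ and $\phi$, the action is

$$
S=\int d^4x\sqrt{-g}\left[\frac{{}^{(4)}\!R}{2}+\frac{K^2}{3}+\Pi\left(\frac K3-H\right)+F-\phi-\rho_{\rm vac}-\frac{n^\mu\nabla_\mu\phi}{3v}+\lambda_A^\mu D_\mu\chi^A\right]+S_m . \tag{5}
$$

Here $\chi^A=(\Pi,v,\phi)$, the $\lambda_A^\mu$ are Lagrange multipliers, and $S_m$ generates $T_{\mu\nu}$. For $V=0$ and constant $\kappa$, the gravitational sector has no dimensionful coupling other than $G$.

### A. The field equations

The multipliers make $\Pi$, $v$ and $\phi$ constant on each leaf. The last term in the bracket then vanishes for every metric, so it does not enter the metric equations. Varying $H$ gives $\Pi=F_H=vp$, so $H$ is constant on each leaf too.

The equation of each $\chi^A$ equates a source to $D_i(N\lambda^i_A)$, where $N>0$ is the lapse. On a closed connected leaf this can be solved for $\lambda_A$ exactly when the source integrates to zero. The equation of $\tau$ follows from the others by general covariance.

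We may therefore vary $\Pi,v,\phi,H$ as functions of time alone. Let $a^3$ be the volume of a leaf and $\langle\cdot\rangle$ the volume average. Up to a divergence, ${}^{(4)}\!R=R+\sigma^2-\frac23K^2$. Hence

$$
S=\int dt\left\{\int_\Sigma N\sqrt\gamma\left[\frac{\sigma^2+R}{2}+\epsilon\right]+\frac\Pi3\frac{d a^3}{dt}-\frac{a^3\dot\phi}{3v}\right\}+S_m,\qquad \epsilon\equiv F-\Pi H-\phi-\rho_{\rm vac}. \tag{6}
$$

After varying, we label the leaves so that $\langle N\rangle=1$. Thus $t$ is the volume-averaged proper time, counted from an arbitrary initial leaf. The variations of $\Pi$, $\phi$ and $v$ give

$$
\frac{\dot a}{a}=H,\qquad \dot v=3v(H-v)=-3(1-y)u^2,\qquad \dot\phi=-3v^2F_v . \tag{7}
$$

The second equation says that $a^3/3v$ is the elapsed four-volume plus a constant.

The lapse and the shift give the constraints

$$
\rho+\frac{\sigma^2}{2}-\frac R2=\epsilon(t),\qquad D_j\sigma^j{}_i=-j_i . \tag{8}
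$$

The terms added to the Einstein–Hilbert action depend on $\gamma_{ij}$ only through $\sqrt\gamma$. The trace-free (TF) equation is therefore Einstein's. With zero shift it reads

$$
\partial_t\sigma^i{}_j=-NK\sigma^i{}_j+\left[D^iD_jN-NR^i{}_j+NS^i{}_j\right]^{\rm TF}. \tag{9}
$$

For the trace, take $\delta\gamma_{ij}=2\zeta\gamma_{ij}$. Then $\sigma^2$ is unchanged and $\delta(\sqrt\gamma R)=\sqrt\gamma(\zeta R-4\Delta\zeta)$. We find

$$
N\left(\tfrac32\sigma^2+\tfrac12R+3\epsilon+3P\right)-2\Delta N=\dot\Pi+\dot\phi/v .
$$

Eliminating $R$ by Eq. (8), we obtain

$$
(-\Delta+U)N=\tfrac32h(t),\qquad U\equiv\epsilon+\sigma^2+\tfrac12(\rho+3P),\qquad 3h\equiv\dot\Pi-3vF_v . \tag{10}
$$

Finally, Eq. (6) gives $\dot\epsilon=F_v\dot v-H\dot\Pi-\dot\phi$. With Eqs. (7) and (10) this becomes

$$
\dot\epsilon=-3Hh . \tag{11}
$$

In a flat Friedmann universe, $\epsilon=\rho$ and $h=\rho+P$. In general they also contain the contributions of shear and curvature.

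### B. The initial data need no tuning

Every CMC initial data set of general relativity on $\Sigma$ satisfies Eq. (8) with some constant $\epsilon_0$. It remains to satisfy the definition of $\epsilon$, which can be written as

$$
-(\phi+\rho_{\rm vac})=u^2(yp-f)+V^2p+W+\epsilon . \tag{12}
$$

At fixed $v$ and $\epsilon$, the derivative of the right side with respect to $p$ is $yu^2+V^2\ge5v^2/9$. The right side is therefore a bijection of the real line.

So for **any** $\rho_{\rm vac}$, any $\phi_0$ and any $v_0>V$, exactly one $y_0$ in the window solves Eq. (12). In particular, $\phi$ does not have to start near $-\rho_{\rm vac}$.

## III. Can inhomogeneities spoil the dynamics of the expansion?

The inhomogeneities enter Eqs. (7) and (11) only through $\epsilon$ and $h$. We cannot compute these two functions in general, but we can constrain them under two hypotheses.

i) $\Sigma$ admits no metric of positive scalar curvature.

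ii) The matter above the vacuum satisfies $\rho\ge0$ and $\rho+3P\ge0$.

By the theorems of Schoen–Yau and Gromov–Lawson [18], a closed orientable three-manifold with an aspherical factor in its prime decomposition satisfies (i). This covers the torus, hyperbolic manifolds, and their connected sums with any closed orientable three-manifold. Hypothesis (ii) holds for dust, radiation, collisionless particles and electromagnetic fields. It places no condition on $\rho_{\rm vac}$.

By (i), every leaf has a point where $R\le0$. At that point Eq. (8) gives $\epsilon\ge0$, and $\epsilon$ is constant on the leaf. Hence $U\ge\epsilon\ge0$ everywhere. Averaging Eq. (10), we conclude that

$$
\epsilon\ge0,\qquad h=\tfrac23\epsilon+\tfrac23\left\langle N\left[\sigma^2+\tfrac12(\rho+3P)\right]\right\rangle\ge\tfrac23\epsilon . \tag{13}
$$

Next we show that $H$ is the expansion rate at every point. From $\partial_t\gamma_{ij}=2N\sigma_{ij}+\frac23NK\gamma_{ij}$ and the conservation of $T_{\mu\nu}$, we have

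$$
\partial_tR=-2N\sigma^{ij}R_{ij}-\tfrac23NKR+2D^iD^j(N\sigma_{ij})-\tfrac43\Delta(NK),
$$

$$
\partial_t\rho=-NK(\rho+P)-N\sigma^{ij}S_{ij}-ND_ij^i-2j^iD_iN .
$$

The momentum constraint gives

$$
D^iD^j(N\sigma_{ij})=\sigma^{ij}D_iD_jN-2j^iD_iN-ND_ij^i .
$$

Now differentiate the first constraint in Eq. (8) and use Eq. (9). The terms containing $j^i$, $\sigma^{ij}S_{ij}$, $\sigma^{ij}R_{ij}$ and $\sigma^{ij}D_iD_jN$ cancel, leaving

$$
\dot\epsilon=-NK\left(\rho+P+\sigma^2-\tfrac13R\right)+\tfrac23\Delta(NK)=-\tfrac23(-\Delta+U)(NK). \tag{14}
$$

By Eqs. (10), (11) and (14), the function $\xi=N(K-3H)$ obeys $(-\Delta+U)\xi=0$. Multiplying by $\xi$ and integrating shows that $\xi$ is constant on the leaf, since $U\ge0$. Its average vanishes by Eq. (7). Therefore $K=3H>3V$ at every point.

We can now identify the dark energy. Consider $G_{\mu\nu}-T_{\mu\nu}$. Its mixed components vanish by Eq. (8) and $D_iK=0$. Its trace-free spatial part vanishes by Eq. (9). Its energy density is $3H^2-\epsilon$, and the Bianchi identity fixes its pressure. Thus

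$$
G_{\mu\nu}=T_{\mu\nu}+\Lambda n_\mu n_\nu+P_\Lambda\gamma_{\mu\nu},\qquad \Lambda(t)=3H^2-\epsilon,\qquad P_\Lambda=-\Lambda-\frac{\dot\Lambda}{3HN}. \tag{15}
$$

The quantity $\Lambda$ is the entire gravitating energy density apart from $\rho$, and it includes $\rho_{\rm vac}$. Equations (8)–(10) have the same form as in general relativity with CMC slicing, with the same Newton constant. Only the law that determines $H(t)$ has changed.

## IV. The energy barriers at the limits of speed

Postulating a window does not show that the dynamics respects it. A solution might reach an edge in finite time, or keep $H$ small while $\epsilon$ and $-\Lambda$ remain huge. We now exclude both possibilities.

Let a prime denote $d/ds$, and introduce

$$
s=3\int_0^tv\,dt,\qquad z=\frac{\epsilon}{v^2},\qquad \eta=\frac{h}{v^2},\qquad Y=\frac Hv=y+(1-y)\frac{V^2}{v^2}.
$$

Equation (7) gives $v'=H-v$ and $u'=-(1-y)u$. Equation (10) gives $(vp)'=h/v+F_v$, where

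$$
F_v=2vf+(H-2vy)p-2v\kappa .
$$

Together with Eq. (11), these yield

$$
p'=\eta-2\kappa-b(y),\qquad z'=2(1-Y)z-Y\eta,\qquad b(y)\equiv(2y-1)p-2f . \tag{16}
$$

This system is not closed, because we know only that $\eta\ge2z/3\ge0$. Large shear can make $\eta$ arbitrarily large. We therefore need a function that such a contribution can only decrease. Put $y_*=19/24$, which lies between $3/4$ and $4/5$, and define

$$
\psi=(y-y_*)p-f(y),\qquad \Phi=z+4\psi . \tag{17}
$$

Convexity of $f$ gives $\psi\ge-f(y_*)>0$, and $\psi\to\infty$ at both edges of the window. Direct substitution gives

$$
\frac{d\psi}{dp}=y-y_*,\qquad (y-y_*)\,b=(2y-1)\psi+(2y_*-1)f .
$$

Since $Y\ge y$ and $z,\eta\ge0$, we have $z'\le2(1-y)z-y\eta$. It follows that

$$
\Phi'\le\left[2(1-y)z-(4y_*-3y)\eta\right]-4(2y-1)\psi-8\kappa(y-y_*)-4(2y_*-1)f .
$$

We estimate the terms in turn.

a) Since $4y_*-3y>0$ and $\eta\ge2z/3$, the bracket is at most $(2-\frac83y_*)z=-z/9$. The dependence on $y$ cancels.

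b) Since $2y-1>1/9$, the second term is at most $-4\psi/9$.

c) Since $|y-y_*|<17/72$, the third term is at most $17\bar\kappa/9$.

d) The last term is at most $4\cdot\frac7{12}\cdot\frac{11}{90}\mu<\mu/3$.

Adding them, we obtain

$$
\Phi'\le-\tfrac19(\Phi-\Phi_*),\qquad \Phi_*=17\bar\kappa+3\mu . \tag{18}
$$

Hence $\Phi\le\Phi_*+\Phi_0e^{-s/9}$. To return to the time $t$, note that Eq. (7) gives $\dot v\ge-\frac43v^2$. Thus $v\ge v_0/(1+\frac43v_0t)$ and $s\ge\frac94\ln(1+v_0t)$. Consequently

$$
\Phi(t)\le\Phi_*+\Phi_0\,(1+v_0t)^{-1/4}. \tag{19}
$$

So $z$ and $p$ are bounded, and $y$ stays in a fixed compact part of the window. Also $s\le3v_0t$ and $u\ge u_0e^{-4s/9}$, so by Eq. (3) the rate $H$ cannot reach $V$ in finite time. All the limits in Eq. (2) are dynamically unattainable.

## V. Cosmological implications

### A. The cosmological constant

Equation (7) gives $\dot u\le-\frac35uv$. For $V>0$ this says that $\frac{d}{dt}\operatorname{arsinh}(V/u)\ge\frac35V$. For $V=0$ it says that $\frac d{dt}(1/u)\ge\frac35$. Therefore

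$$
u\le\frac{V}{\sinh(3Vt/5)}\le\frac{5}{3t}, \tag{20}
$$

where the middle expression is read as its limit when $V=0$.

For the upper bound on $\Lambda$, we use $\epsilon\ge0$ and Eq. (3):

$$
\Lambda-3V^2\le3(H^2-V^2)\le3\left(\tfrac45\right)^2u^2\le\frac{16}{3t^2}.
$$

For the lower bound, we use $\Lambda-3V^2\ge-\epsilon$. While $Vt\le1$, we have

$$
t^2\epsilon=z\,t^2(u^2+V^2)\le\left(\tfrac{25}{9}+1\right)\Phi\le4\Phi .
$$

Once $Vt\ge1$, Eqs. (11) and (13) give $\dot\epsilon\le-2V\epsilon\le-2\epsilon/t$, so $t^2\epsilon$ cannot increase any more. Combining this with Eq. (19), we arrive at our main result.

**For every $\rho_{\rm vac}$, every smooth solution of the action (5) that satisfies (i) and (ii) obeys, at all times $t>0$ for which it exists,**

$$
\boxed{\;-\frac{4}{t^2}\left[17\bar\kappa+3\mu+\frac{\Phi_0}{(1+v_0\hat t\,)^{1/4}}\right]\le\Lambda(t)-3V^2\le\frac{16}{3t^2}\;} \tag{21}
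$$

**where $\hat t=\min(t,1/V)$, and $\hat t=t$ if $V=0$.**

The upper bound contains neither the vacuum energy nor the initial data. The lower bound contains them only through its last term, which decays as $\hat t^{-1/4}$. By Eq. (12), $\Phi_0$ is of order one if $v_0$ is Planckian, $\mu\lesssim1$, and $\epsilon_0$, $W(v_0)$, $\phi_0$ and $\rho_{\rm vac}$ are at most Planckian.

Take $V=0$ and $t=13.8$ Gyr. Then Eq. (21) gives

$$
\Lambda\le\frac{16c^2}{3R_u^2}\approx2.8\times10^{-35}\ {\rm s}^{-2},
$$

which is about $10^{-121}$ in Planck units. The observed value is about $1.0\times10^{-35}\,{\rm s}^{-2}$ [4]. The suppression estimated in [1] is thus enforced by the field equations, with no small constant in the action.

### B. The equation of state of the vacuum

Let $V>0$ and suppose that the solution exists for all $t\ge0$. We have just seen that $u^2=O(e^{-6Vt/5})$ and $\epsilon=O(e^{-2Vt})$. Therefore $\Lambda=3V^2+O(e^{-6Vt/5})$.

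For the pressure, Eqs. (11) and (15) give $N(P_\Lambda+\Lambda)=-2\dot H-h$. Since $H>V$, Eq. (11) implies

$$
\int_t^\infty h\,dt\le\frac{\epsilon(t)}{3V}. \tag{22}
$$

To treat $\dot H$, write $H=v-(1-y)u^2/v$. The functions $v-V$ and $u^2/v$ decrease to zero and are at most $u^2/V$, which bounds their variation after time $t$.

Since $p$ is bounded and $\eta\ge0$, Eq. (16) bounds $\int\eta\,ds$ uniformly over unit intervals of $s$. It then bounds $\int|p'|\,ds$ and $\int|y'|\,ds$ over the same intervals. Across each such interval, $u^2$ falls by at least the factor $e^{-2/5}$. Summing a geometric series gives $\int_t^\infty|\dot H|\,dt=O(u^2)$.

Along every worldline of the preferred frame, whose proper time element is $N\,dt$, we conclude that

$$
\int_t^\infty|P_\Lambda+\Lambda|\,N\,dt=O\!\left(e^{-6Vt/5}\right). \tag{23}
$$

In this integrated sense, $P_\Lambda=-\Lambda$ emerges as the minimum speed is approached. By Eqs. (13) and (22), the remaining shear $\int_t^\infty\langle N\sigma^2\rangle dt$ also decays exponentially.

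### C. The radiation and matter eras

We now show that matter is not screened with the vacuum. Take $V=0$ and constant $\kappa$. Consider a solution obeying (i) and (ii) that exists for all $t\ge0$ and has $\epsilon>0$. Suppose that its averaged equation of state settles down:

$$
h=(1+w+\delta)\epsilon,\qquad -\tfrac13\le w<\tfrac35,\qquad \int_0^\infty|\delta(s)|\,ds<\infty ,
$$

with $w$ constant. No symmetry is assumed. Put $\alpha=2/(3+w)$ and $z_w=[2\kappa+b(\alpha)]/(1+w)$, and assume $z_w>0$. Equation (16) becomes

$$
p'=(1+w)(z-z_w)-[b(y)-b(\alpha)]+z\delta,\qquad z'=-z\left[(3+w)(y-\alpha)+y\delta\right]. \tag{24}
$$

The function

$$
L=(3+w)\left[(y-\alpha)p-f\right]+(1+w)(z-z_w\ln z)
$$

is bounded below and satisfies

$$
L'=-(3+w)(y-\alpha)\left[b(y)-b(\alpha)\right]+\delta\left[(3+w)(y-\alpha)z-(1+w)y(z-z_w)\right].
$$

The last term is integrable, because $z$ is bounded by Eq. (19). Moreover $b_y=(2y-1)f_{yy}$ has a positive lower bound. Hence $\int(y-\alpha)^2ds<\infty$.

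By Eq. (24), $y'$ is a bounded function plus an integrable one. So $y$ is uniformly continuous, which forces $y\to\alpha$, and $p$ converges. The oscillation of $z$ over $[s,s+1]$ then tends to zero, and integrating $p'$ over that interval gives $z\to z_w$. Since $d(1/v)/dt=3(1-y)$, we obtain

$$
Ht\to\frac{2}{3(1+w)},\qquad \frac{3H^2}{\epsilon}\to\frac{3\alpha^2}{z_w}. \tag{25}
$$

These are the usual expansion laws, reached from arbitrary initial values of $y$ and $z>0$.

Choose $2\kappa=\frac43-b(\frac23)$. For dust the second limit is then exactly $1$, as in general relativity. For radiation it is $27/25+O(\mu)$ at small $\mu$. This excess of about eight per cent would be in tension with nucleosynthesis. It can be removed by letting $\kappa$ vary, as we show next.

### D. Solutions of general relativity contained in the theory

Take any expanding, CMC-foliated solution of Einstein's equations with cosmological constant $3V^2$, obeying (i) and (ii). It satisfies Eqs. (8), (9) and the lapse equation in (10), with $\epsilon=3(H^2-V^2)$ and $h=-2\dot H$. Consider a compact time interval on which

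$$
\epsilon>0,\qquad \frac h\epsilon\left(5+\frac{4V^2}{H^2}\right)<8 . \tag{26}
$$

Flat $\Lambda$CDM satisfies this from the radiation era until today. There $h/\epsilon\le4/3$ while $\Omega_\Lambda<1/4$, and $h/\epsilon<1.02$ while $1/4\le\Omega_\Lambda\le0.7$.

Solve $\dot v=3v(H-v)$, choosing $v_0$ so that $y_0$ is in the window. Put $q=V/v$. By Eq. (3),

$$
r\equiv\frac{\epsilon}{3u^2}=y^2-(1-y)^2q^2\ge2y-1 .
$$

Differentiating both expressions for $r$ gives

$$
2Yy'=r\left[2(1-y)-Yh/\epsilon\right]+2(1-y)^3q^2(1-q^2).
$$

At $y=4/5$ the right side is at most $-\frac2{25}+\frac1{250}<0$. At $y=5/9$ we have $Y=(5+4q^2)/9$ and $q\le V/H$, so it is positive by Eq. (26). Thus $y$ stays in the window, and $v$ decreases strictly.

We may therefore define $\kappa(v)$ by $2\kappa=\eta-b-p'$. Set $\Pi=vp$ and define $\phi$ by Eq. (12). The choice of $\kappa$ gives $\dot\Pi=3h+3vF_v$. Differentiating Eq. (12) and using $\dot\epsilon=-3Hh$ then gives $\dot\phi=-3v^2F_v$. All the field equations hold, for every $\rho_{\rm vac}$.

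Moreover $0\le\eta\le\frac85\cdot3\cdot\frac{16}{25}<3.1$, while $b+p'$ is proportional to $\mu$. For small enough $\mu$ we can thus extend $\kappa$ to all $v$ with $\bar\kappa\le2$.

The class (5) therefore contains the $\Lambda$CDM history up to the present, as well as solutions with no symmetry. The function $\kappa$ is adapted to the chosen solution, but Eq. (21) then holds for all other solutions of that theory obeying (i) and (ii).

### E. The rate is optimal and the topological hypothesis is needed

Take $V=0$. In both examples below, Eq. (16) closes and its right side grows at most linearly in $(p,z)$, so the solutions exist for all $t\ge0$. The lower bound on $v$ in Section IV gives $\liminf tv\ge3/4$.

a) On an empty flat torus, $\epsilon=h=0$ and $\Lambda=3y^2v^2$. Hence $\liminf\Lambda t^2\ge25/48$, and the power $t^{-2}$ in Eq. (21) cannot be improved.

b) On an empty round three-sphere, $\epsilon=-R/2<0$ and $h=2\epsilon/3$. Use the constant $\kappa$ chosen in Section V C. Equation (16) gives $p'\le-4/3$ whenever $y\ge2/3$, so eventually $y<2/3$. Then $z'=(2-\frac83y)z$ makes $|z|$ grow at least like $e^{2s/9}$, and $\Lambda t^2\ge|z|\,t^2v^2\to\infty$. Hypothesis (i) cannot be dropped.

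## VI. Conclusion and prospects

We have shown that a minimum speed of expansion can be built into a covariant action in which an arbitrary vacuum energy is cancelled dynamically. The dark energy stays within $O(c^2/R_u^2)$ of $3V^2$, with explicit constants, while matter continues to gravitate. The estimate of [1], made for a uniform sphere, thereby becomes a bound for universes with arbitrarily large inhomogeneities. To our knowledge, no such bound has been proved for any other adjustment mechanism.

This is not a complete solution of the cosmological constant problem. The smallness of $\Lambda-3V^2$ is derived, but reproducing the present acceleration as in Section V D takes $V\approx1.8\times10^{-18}\,{\rm s}^{-1}$ from observation. Equation (21) holds for as long as the foliation is smooth, and we have not proved an existence theorem for general inhomogeneous data at fixed $\kappa$. Hypothesis (ii) can fail during inflation or a phase transition, in which case the bound applies from any later leaf. Finally, the analysis is classical: it covers every shift of the vacuum energy, but not quantum corrections to the other couplings in Eq. (5).

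The natural next steps are an existence theory for Eqs. (7)–(10) and a comparison of simple choices of $\kappa(v)$ with cosmological data.
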